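\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Graph and range singularity spectra by counting]{The Graph and Range Singularity Spectra of Random Wavelet Series: a Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jin's theorem on the graph and range singularity spectra of random wavelet series built from Gibbs measures. Inside each iso-H\"older set we place a homogeneous Cantor set. These Cantor sets have only subexponentially many different approximations at each scale, so Markov's inequality handles all exponents at once. No assumption on the zeros of the mother wavelet is needed.
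\end{abstract}

\maketitle

\section{Introduction}

\subsection{The graph and range singularity spectra}

Let $f:[0,1]\to\mathbb R$ be continuous. Its pointwise H\"older exponent and its iso-H\"older sets are
\[
h_f(x)=\liminf_{r\to0^+}\frac{\log\sup_{y,z\in B(x,r)}|f(y)-f(z)|}{\log r},\qquad E_f(h)=\{x: h_f(x)=h\}.
\]
For $E\subset[0,1]$ put $G_f(E)=\{(x,f(x)):x\in E\}$ and $R_f(E)=f(E)$. We are interested in the Hausdorff dimensions
\[
d_f(h)=\dim_H E_f(h),\qquad d^S_f(h)=\dim_H S_f(E_f(h)),\quad S\in\{G,R\}.
\]
The graph and range singularity spectra $d_f^G$ and $d_f^R$ were introduced by Jin \cite{JinC}. Their natural values are expressed through
\[
\gamma_G(D,h)=\frac Dh\wedge(D+1-h),\qquad \gamma_R(D,h)=\frac Dh\wedge1,
\]
the dimensions of the graph and range of a fractional Brownian motion of index $h$ over a compact set of dimension $D$ \cite{Ka}. One inequality holds for every function. It is a special case of \cite[Theorem 1.1]{JinC}, and we recall the argument in Section~\ref{upper}.

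\begin{theoremA}
For $0<h<1$ and $S\in\{G,R\}$, if $E_f(h)\ne\emptyset$ then $d_f^S(h)\le\gamma_S(d_f(h),h)$.
\end{theoremA}

\subsection{Random wavelet series built from Gibbs measures}

Let $\psi$ be an $r_0$-smooth orthogonal mother wavelet, $r_0\ge1$ (see \cite{Me}). Apart from orthogonality, we shall use only that
\begin{equation}\label{psi}
\int_{\mathbb R}\psi=0\quad\text{and}\quad|\psi(x)|+|\psi'(x)|\le C(1+|x|)^{-3}.
\end{equation}
Here and below, the constant $C$ may change from line to line.

Write $\Sigma=\{0,1\}^{\mathbb N}$, $\Sigma_n=\{0,1\}^n$ and $\Sigma_*=\bigcup_{n\ge0}\Sigma_n$. A word $w\in\Sigma_*$ has length $|w|$, prefixes $w|_m$ and cylinder $[w]\subset\Sigma$. We set
\[
\lambda(w)=\sum_{i=1}^{|w|}w_i2^{-i},\quad I_w=[\lambda(w),\lambda(w)+2^{-|w|}],\quad \psi_w(x)=\psi\big(2^{|w|}(x-\lambda(w))\big).
\]

Let $\mu$ be the Gibbs measure of a H\"older potential $\varphi$ on $\Sigma$. Take $s_0,p_0>0$ with $s:=s_0-1/p_0>0$, and independent real random variables $(\pi_w)_{w\in\Sigma_*}$. The perturbed series of Barral and Seuret \cite{BS} is
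\[
F=F_\mu^{\rm pert}=\sum_{w\in\Sigma_*}\pi_wd_w\psi_w,\qquad d_w=\pm2^{-s|w|}\mu([w])^{1/p_0},
\]
with arbitrary fixed signs. By its spectra we mean those of its restriction to $[0,1]$. The scaling function $\xi=\xi_{F_\mu}$ of the unperturbed series and its Legendre transform are
\begin{equation}\label{xi}
\xi(q)=\lim_{n\to\infty}-\frac1n\log_2\sum_{w\in\Sigma_n}|d_w|^q,\qquad \xi^*(h)=\inf_{q\in\mathbb R}\,(qh-\xi(q)).
\end{equation}

\subsection{Main result}

The theorem below is due to Jin \cite{JinW}, who proved it under three hypotheses:
\begin{itemize}
\item[(A1)] $\sup_w\mathbb E|\pi_w|^q<\infty$ for every $q\in\mathbb R$;
\item[(A2)] the set $\{x\in[0,1]:\psi(x)=0\}$ is finite;
\item[(A3)] the $\pi_w$ have densities $g_w$, and $\sum_n2^{-\epsilon n}\max_{w\in\Sigma_n}\|g_w\|_\infty<\infty$ for every $\epsilon>0$.
\end{itemize}
Our proof does not use (A2). Let $\mathcal H=\{h\in(0,1):\xi^*(h)>0\}$.

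\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A3)}. Almost surely, for all $h\in\mathcal H$ simultaneously, $d_F(h)=\xi^*(h)$ and
\[
d_F^G(h)=\frac{\xi^*(h)}h\wedge\big(\xi^*(h)+1-h\big),\qquad d_F^R(h)=\frac{\xi^*(h)}h\wedge1.
\]
\end{theorem}

\begin{remark}
The set $\mathcal H$ may contain an endpoint of the spectrum that is not of the form $\xi'(q)$. Such exponents need no separate treatment here.
\end{remark}

The lower bounds present two difficulties: a wavelet may fail to distinguish two given points, and one null set must serve for uncountably many exponents. In \cite{JinW}, which contains the only earlier proof known to us, the first is met by approximating $\Sigma$ with transitive subshifts that avoid the zeros of $\psi$, and proving that their pressures converge. The second is met by a chaining argument, which bounds the expected supremum over $q$ of truncated energies of the equilibrium states of $q\varphi$ on these subshifts.

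We use neither construction. We sort the words of length $j$ into $O(j)$ classes according to the size of $|d_w|$. Choosing one class $A_j$ for each $j$, we consider the points with binary expansion
\[
b_1\,a\,b_2\,a\,b_3\,a\cdots,\qquad b_j\in A_j.
\]
The fixed marker word $a$ sends these points to a place where a wavelet is large, which removes the first difficulty. The first $J$ blocks occupy about $J^2/2$ digits, whereas their classes can be chosen in only $2^{O(J\log J)}$ ways. A union bound over all choices therefore costs nothing in the exponent, which removes the second. What is left is one first moment estimate for a fixed $h$, with no uniformity required of its constant.

Several ingredients come from earlier work. The energy method for random graphs is classical \cite{Ka,Hunt}, and we follow Roueff \cite{Rou} and Jin \cite{JinW} in estimating an increment by conditioning on all coefficients but one. Cantor sets made by concatenating words with almost prescribed averages are standard in the study of Birkhoff averages \cite{FF,FFW}; for level sets in which given words are forced to recur, see \cite{Liu}. Attia and Barral \cite{AB} obtain simultaneous results for branching random walks from measures indexed by sequences of finitely valued parameters. Our union bound over classes is in the spirit of the method of types \cite{Cs}. A related graph formula, for Weierstrass-type functions with random phases, is given by Otani \cite{Ot}, who works with Gibbs measures.

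Section~\ref{prelim} collects standard facts about the coefficients and the H\"older exponents. Section~\ref{proofmain} builds the Cantor sets and reduces Theorem~\ref{main} to a lower bound, which is proved in Section~\ref{proofkey}. We quote three textbook results, each stated where it is used: the basic properties of Gibbs measures and pressure, the G\"artner--Ellis theorem, and the energy criterion for Hausdorff dimension.

\section{Gibbs measures and multifractal analysis}\label{prelim}

\subsection{Classes of words}

Let $\sigma$ be the shift on $\Sigma$ and $P$ the topological pressure. The Gibbs property says that $\log\mu([w])$ differs from $\sum_{i<|w|}\varphi(\sigma^i\omega)-|w|P(\varphi)$ by a bounded amount, uniformly in $w$ and $\omega\in[w]$. Hence, for
\[
\ell(w)=-\log_2|d_w|,
\]
there is an integer $L$ such that for all words $u,v$,
\begin{equation}\label{ell}
s|u|\le\ell(u)\le L|u|,\qquad \ell(u)\le\ell(uv),\qquad|\ell(uv)-\ell(u)-\ell(v)|\le L.
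\end{equation}
It also follows that the limit in \eqref{xi} exists and equals $qs+\tau(q/p_0)$, where $\tau(q)=(qP(\varphi)-P(q\varphi))/\log2$. The map $q\mapsto P(q\varphi)$ is differentiable on $\mathbb R$, hence so is $\xi$. See \cite{Bo,Ru} for these facts.

A \emph{class of generation $n$} is a nonempty set of the form $\{w\in\Sigma_n:\lfloor\ell(w)\rfloor=k\}$. There are at most $Ln+1$ of them. Let
\[
N_n(h,\epsilon)=\#\{w\in\Sigma_n:|\ell(w)/n-h|<\epsilon\}.
\]

\begin{lemma}\label{classes}
For each $h\in\mathcal H$ there are classes $A_n$ of generation $n$, $n\ge1$, such that
\[
\lim_{n\to\infty}\max_{w\in A_n}|\ell(w)/n-h|=0\quad\text{and}\quad\liminf_{n\to\infty}\frac1n\log_2\#A_n\ge\xi^*(h).
\]
\end{lemma}

\begin{proof}
We use the lower bound in the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}: if $X_n$ are real random variables and $\Lambda(q)=\lim_n\frac1n\log_2\mathbb E\,2^{nqX_n}$ exists, is finite and is differentiable on $\mathbb R$, then for all $h\in\mathbb R$ and $\epsilon>0$,
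\[
\liminf_{n\to\infty}\frac1n\log_2\mathbb P(|X_n-h|<\epsilon)\ge-\sup_q\,(qh-\Lambda(q)).
\]
For $X_n=\ell(w)/n$ with $w$ uniform in $\Sigma_n$, we have $\Lambda(q)=-1-\xi(-q)$, and the right side is $\xi^*(h)-1$. So if $\epsilon_n\to0$ slowly enough, then $N_n(h,\epsilon_n)\ge2^{n(\xi^*(h)-\epsilon_n)}$ for all large $n$. For these $n$, let $A_n$ be a class containing at least a fraction $1/(Ln+1)$ of the words counted by $N_n(h,\epsilon_n)$. On this class $|\ell(w)/n-h|<\epsilon_n+1/n$. Choose the finitely many other $A_n$ arbitrarily.
\end{proof}

\subsection{H\"older exponents}

For $x\in(0,1)$ let
\[
\mathcal N_n(x)=\{v\in\Sigma_n:\operatorname{dist}(x,I_v)<2^{-n}\},\qquad H(x)=\liminf_{n\to\infty}\frac1n\min_{v\in\mathcal N_n(x)}\ell(v).
\]
The function $H$ is deterministic. The next lemma is the usual wavelet criterion for pointwise regularity \cite{Ja,BS}; its proof is included for completeness.

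\begin{lemma}\label{holder}
Almost surely, $F$ is $t$-H\"older for every $0<t<s\wedge1$, and $h_F(x)\wedge1=H(x)\wedge1$ for all $x\in(0,1)$.
\end{lemma}

\begin{proof}
By (A1) with $q=\pm2/\epsilon$, we have $\mathbb P(|\pi_w|^{\pm1}>2^{\epsilon|w|})\le C_\epsilon4^{-|w|}$. By the Borel--Cantelli lemma, almost surely the coefficients $c_w=\pi_wd_w$ satisfy $|c_w|=2^{-\ell(w)+o(|w|)}$. Fix such a sample. The series then converges uniformly on $\mathbb R$ and $F$ is bounded. Fix $x\in(0,1)$.

Let $0<t<h_F(x)\wedge1$, so that $|F(y)-F(x)|\le C|y-x|^t$ for all $y\in\mathbb R$. For $v\in\mathcal N_n(x)$, orthogonality and \eqref{psi} give
\[
|c_v|\,\|\psi\|_2^2=2^n\Big|\int_{\mathbb R}(F(y)-F(x))\psi_v(y)\,dy\Big|\le C2^{-nt}.
\]
Hence $H(x)\ge t$.

Conversely, let $0<t<t'<H(x)\wedge1$, and put $\Delta_w=2^{-|w|}+|x-\lambda(w)|$. Given $w$, take the largest $m\in\{0,\dots,|w|\}$ with $|x-\lambda(w)|<2^{-m}$. Then $w|_m\in\mathcal N_m(x)$ and $2^{-m}\le2\Delta_w$, so $|d_w|\le|d_{w|_m}|\le C\Delta_w^{t'}$. Taking a weighted geometric mean with the bound $|d_w|\le2^{-s|w|}$, we find $\epsilon>0$ such that
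\begin{equation}\label{micro}
|c_w|\le C2^{-\epsilon|w|}\Delta_w^t\qquad(w\in\Sigma_*).
\end{equation}
Let $F_n=\sum_{w\in\Sigma_n}c_w\psi_w$. For $w\in\Sigma_n$ and $z\in\mathbb R$ we have $\Delta_w\le(2^{-n}+|z-x|)(1+2^n|z-\lambda(w)|)$, so by \eqref{psi} and \eqref{micro},
\[
|F_n(z)|+2^{-n}|F_n'(z)|\le C2^{-\epsilon n}(2^{-n}+|z-x|)^t.
\]
Use the bound on $F_n'$ if $|y-x|\le2^{-n}$, and the bound on $F_n$ otherwise. In both cases $|F_n(y)-F_n(x)|\le C2^{-\epsilon n}|y-x|^t$. Summing over $n$ gives $|F(y)-F(x)|\le C|y-x|^t$, so $h_F(x)\ge t$.

Finally, if $t<s\wedge1$, then \eqref{micro} holds with $C$ and $\epsilon$ independent of $x$, so $F$ is $t$-H\"older on $[0,1]$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{Upper bounds}\label{upper}

We work on the event of Lemma~\ref{holder}. Let $h\in\mathcal H$, $\epsilon>0$ and $q\in\mathbb R$. A point $x\in E_F(h)\cap(0,1)$ has $H(x)=h$. So for infinitely many $n$ it lies in one of $N_n(h,\epsilon)$ fixed intervals of length $3\cdot2^{-n}$. Since
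\[
N_n(h,\epsilon)\le2^{n(qh+|q|\epsilon)}\sum_{w\in\Sigma_n}|d_w|^q=2^{n(qh-\xi(q)+|q|\epsilon+o(1))},
\]
we get $d_F(h)\le qh-\xi(q)+|q|\epsilon$. Therefore
\begin{equation}\label{up}
d_F(h)\le\xi^*(h)\qquad(h\in\mathcal H).
\end{equation}

\begin{proof}[Proof of Theorem A]
Let $0<t<h$. The set $E_f(h)$ is the union over $m\ge1$ of the sets $E_m$ of those $x\in E_f(h)$ for which $|f(y)-f(x)|\le m|y-x|^t$ for all $y\in[0,1]$. Both $G_f(E_m)$ and $R_f(E_m)$ are $t$-H\"older images of $E_m$, so they have dimension at most $d_f(h)/t$. The graph over a subset of $E_m$ of diameter $r\le1$ is covered by $(m+1)r^{t-1}$ squares of side $r$, so $\dim_HG_f(E_m)\le d_f(h)+1-t$. Also $\dim_HR_f(E_m)\le1$. Take the union over $m$ and let $t\uparrow h$.
\end{proof}

\subsection{Cantor sets with a marker word}

Let $\kappa=\|\psi\|_\infty/3>0$. For a word $e=10\cdots0$ we have $\psi_e(x)=\psi(2^{|e|}(x-\frac12))$. Fix such a word, long enough that $|\psi_e|\le\kappa$ outside $(0,1)$. Then $\{|\psi_e|>2\kappa\}$ is a nonempty open subset of $(0,1)$, so it contains a closed dyadic interval $I_a$. This defines the marker $a$. Rescaling $[0,1]$ onto $I_w$, we see that for every word $w$, every $x\in I_{wa}$ and every $y\notin\operatorname{int}I_w$,
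\begin{equation}\label{marker}
|x-y|\ge2^{-|wa|}\quad\text{and}\quad|\psi_{we}(x)-\psi_{we}(y)|\ge\kappa.
\end{equation}

Let $\mathcal W_J$ be the family of all sets of words
\[
A_1aA_2a\cdots A_Ja=\{b_1ab_2a\cdots b_Ja: b_j\in A_j\},
\]
where each $A_j$ is any class of generation $j$. These words have length $n_J=J(J+1)/2+J|a|$, and
\begin{equation}\label{few}
n_{J+1}/n_J\to1,\qquad\#\mathcal W_J\le(LJ+1)^J=2^{o(n_J)}.
\end{equation}

For each $h\in\mathcal H$, fix classes $A_j$ as in Lemma~\ref{classes}, and let $W_J^h\in\mathcal W_J$ be the resulting sets. By that lemma and \eqref{ell},
\begin{equation}\label{size}
\ell(u)=hn_J+o(n_J)\ \text{ uniformly in }u\in W_J^h,\qquad\#W_J^h\ge2^{\xi^*(h)n_J-o(n_J)}.
\end{equation}
The error terms may depend on $h$. Note that \eqref{ell} and \eqref{size} imply $h\ge s$.

By \eqref{marker}, the intervals $I_u$, $u\in W_J^h$, are disjoint and contained in $(0,1)$. Put
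\[
K_h=\bigcap_{J\ge1}\ \bigcup_{u\in W_J^h}I_u,
\]
and let $\nu_h$ be the probability measure on $K_h$ that gives each $I_u$, $u\in W_J^h$, the mass $1/\#W_J^h$. Both $K_h$ and $\nu_h$ are deterministic.

\begin{lemma}\label{inside}
We have $H(x)=h$ for every $x\in K_h$.
\end{lemma}

\begin{proof}
Let $n_J\le n<n_{J+1}$. Take $u\in W^h_{J+1}$ with $x\in I_u$, and write $u|_{n_J}=wa$. If $v\in\mathcal N_n(x)$, then $I_v$ meets $\operatorname{int}I_w$ by \eqref{marker}, so $w$ is a prefix of $v$. Moreover $u|_n\in\mathcal N_n(x)$. Thus
\[
\ell(w)\le\min_{v\in\mathcal N_n(x)}\ell(v)\le\ell(u),
\]
and both bounds are $hn+o(n)$ by \eqref{ell}, \eqref{few} and \eqref{size}.
\end{proof}

\subsection{Lower bounds and conclusion}

The remaining step is the following.

\begin{theorem}\label{key}
Almost surely, $\dim_HS_F(K_h)\ge\gamma_S(\xi^*(h),h)$ for all $h\in\mathcal H$ and $S\in\{G,R\}$.
\end{theorem}

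Indeed, Lemmas~\ref{holder} and~\ref{inside} show that almost surely $K_h\subset E_F(h)$ for all $h\in\mathcal H$. Theorem~\ref{key}, Theorem A and \eqref{up} then give
\[
\gamma_S(\xi^*(h),h)\le d_F^S(h)\le\gamma_S(d_F(h),h)\le\gamma_S(\xi^*(h),h),
\]
so equality holds throughout. As $\gamma_G(\cdot,h)$ is strictly increasing, we also get $d_F(h)=\xi^*(h)$. This proves Theorem~\ref{main}.

\section{Proof of Theorem~\ref{key}}\label{proofkey}

\subsection{Main proof}

Fix $S\in\{G,R\}$. Let $\Phi(x)=(x,F(x))$ if $S=G$, and $\Phi(x)=F(x)$ if $S=R$. Fix $0<\beta<s\wedge1$ and put $r_J=2^{-\beta n_J}$. For $W\in\mathcal W_J$, consider the proportion of close pairs
\[
Z(W)=\frac{\#\{(u,v)\in W\times W:|\Phi(\lambda(u))-\Phi(\lambda(v))|\le3r_J\}}{(\#W)^2}.
\]

\begin{proposition}\label{mean}
Let $h\in\mathcal H$, $h<h'<1$, $0<D<\xi^*(h)$ and $\gamma=\gamma_S(D,h')$. There is a constant $C$, which may depend on $h$, $h'$ and $D$, such that
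\[
\mathbb E\,Z(W_J^h)\le CJr_J^\gamma\qquad(J\ge1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{key}]
By Markov's inequality and a union bound, the probability that
\[
Z(W)>J^2\,\#\mathcal W_J\,\mathbb EZ(W)\quad\text{for some }W\in\mathcal W_J
\]
is at most $J^{-2}$. By the Borel--Cantelli lemma, almost surely, for all large $J$,
\begin{equation}\label{all}
Z(W)\le J^2\,\#\mathcal W_J\,\mathbb EZ(W)\quad\text{for all }W\in\mathcal W_J.
\end{equation}
Fix a sample for which this and the conclusion of Lemma~\ref{holder} hold. Neither condition refers to $h$, and we shall discard no further samples.

Take any $h,h',D,\gamma$ as in Proposition~\ref{mean}, and let
\[
M(r)=\nu_h\otimes\nu_h\{(x,y):|\Phi(x)-\Phi(y)|\le r\}.
\]
The map $\Phi$ is H\"older with an exponent larger than $\beta$. So for large $J$, every $\Phi(I_u)$ with $|u|=n_J$ has diameter at most $r_J$, and hence $M(r_J)\le Z(W_J^h)$. By \eqref{all}, Proposition~\ref{mean} and \eqref{few},
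\[
M(r_J)\le CJ^3\,\#\mathcal W_J\,r_J^\gamma=r_J^{\gamma-o(1)}.
\]
Since $M$ is nondecreasing and $\log r_{J+1}/\log r_J\to1$, it follows that $M(r)\le r^{\gamma-o(1)}$ as $r\to0$. Thus for $0<t<\gamma$,
\[
\iint\frac{d\nu_h(x)\,d\nu_h(y)}{|\Phi(x)-\Phi(y)|^t}=t\int_0^\infty r^{-t-1}M(r)\,dr<\infty.
\]
A compact set that carries a probability measure of finite $t$-energy has Hausdorff dimension at least $t$ \cite[Theorem 4.13]{Fa}. Applied to the image of $\nu_h$ under $\Phi$, this gives $\dim_HS_F(K_h)\ge\gamma_S(D,h')$. Now let $h'\downarrow h$ and $D\uparrow\xi^*(h)$.
\end{proof}

\subsection{Proof of Proposition~\ref{mean}}

\begin{proof}
Write $W_j=W_j^h$, $r=r_J$ and $\rho_j=2^{-n_j}$, and set $\#W_0=1$. The constants below do not depend on $J$, $j$, $u$ or $v$. By \eqref{few} and \eqref{size},
\begin{equation}\label{prop}
1/\#W_j\le1/\#W_{j-1}\le C\rho_j^D\qquad(j\ge1).
\end{equation}
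The pairs with $u=v$ contribute $1/\#W_J\le Cr^{D/\beta}\le Cr^\gamma$ to $Z(W_J)$, because $\beta<s\le h<h'$ and $\gamma\le D/h'$.

Now let $u=b_1a\cdots b_Ja$ and $v=b_1'a\cdots b_J'a$ be distinct words of $W_J$. Let $j$ be the first index with $b_j\ne b_j'$, and put $w=b_1a\cdots b_{j-1}ab_j$. Then $x=\lambda(u)\in I_{wa}$ and $y=\lambda(v)\notin\operatorname{int}I_w$, so \eqref{marker} applies. We have
\[
F(x)-F(y)=\pi_{we}\,d_{we}\big(\psi_{we}(x)-\psi_{we}(y)\big)+Y,
\]
where $Y$ is independent of $\pi_{we}$. Since $wa\in W_j$, \eqref{ell} and \eqref{size} give $|d_{we}|=\rho_j^{h+o(1)}$, while (A3) gives $\|g_{we}\|_\infty\le\rho_j^{-o(1)}$, uniformly in $w$ as $j\to\infty$. Conditioning on $Y$, we obtain
\[
p:=\mathbb P\big(|\Phi(x)-\Phi(y)|\le3r\big)\le\mathbb P\big(|F(x)-F(y)|\le3r\big)\le\frac{6r\|g_{we}\|_\infty}{\kappa|d_{we}|}\le Cr\rho_j^{-h'}.
\]
We claim that
\begin{equation}\label{pair}
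p\le Cr^\gamma\rho_j^{-D}.
\end{equation}
If $\gamma\le1$, then $p\le p^\gamma\le Cr^\gamma\rho_j^{-h'\gamma}$, and $h'\gamma\le D$. If $\gamma>1$, then $S=G$. Since $|x-y|\ge\rho_j$, either $p=0$ or $\rho_j\le3r$. In the latter case $p\le Cr\rho_j^{-h'}(3r/\rho_j)^{\gamma-1}$, and $h'+\gamma-1\le D$. This proves \eqref{pair}.

The pairs that first differ in block $j$ make up a proportion at most $1/\#W_{j-1}$ of $W_J\times W_J$. By \eqref{prop} and \eqref{pair}, they contribute at most $Cr^\gamma$ to $\mathbb EZ(W_J)$. Summing over $j=1,\dots,J$ completes the proof.
\end{proof}

\end{document}
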